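\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title[Actions of Non-Locally Compact Polish Groups]{A Non-Uniqueness Theorem for Actions of Non-Locally Compact Polish Groups on AFD Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that local compactness is necessary for Ocneanu's uniqueness theorem. Every closed subgroup of the unitary group $U(\ell^2)$ which is not locally compact has continuum many minimal actions on the approximately finite dimensional (AFD) factor of type $\mathrm{II}_1$, no two of which are outer conjugate. Moreover, none of its actions on a von Neumann algebra with separable predual absorbs all of its actions on this factor. In particular, faithful Connes--Takesaki modules do not classify the actions of such a group on AFD factors of type $\mathrm{III}$. The proof counts the trace-scaling endomorphisms which an action implements asymptotically along sequences close to the identity.
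\end{abstract}

\maketitle

\section{Introduction}
In 1985, Ocneanu \cite{O} showed that a countable amenable group has only one outer action on the approximately finite dimensional (AFD) factor $R$ of type $\mathrm{II}_1$, up to cocycle conjugacy. This theorem has since been carried over to many continuous groups. Minimal actions on $R$ are unique for compact groups (Masuda--Tomatsu \cite{MT1}), for locally compact abelian groups (Houdayer--Marrakchi \cite{HM}, based on Masuda--Tomatsu \cite{MT3} and Shimada \cite{S1}) and for amenable groups with a compact open subgroup (Nishihara \cite{N}). Houdayer--Marrakchi conjecture that every amenable second countable locally compact group has a unique strictly outer action on $R$ (Conjecture H of \cite{HM}).

All these groups are locally compact. However, amenability makes sense for any topological group, and many familiar Polish groups are amenable without being locally compact. Examples are the group $S_\infty$ of all permutations of $\mathbf N$, the unitary groups $U(\ell^2)$ and $U(R)$, and abelian groups such as $\mathbf Z^{\mathbf N}$, $\mathbf R^{\mathbf N}$ and the Hilbert space. Thus one is led to ask which of them satisfy a uniqueness theorem. In this paper, we show that none of them does.

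\begin{maintheo}
\textup{(Theorem \ref{main})} Let $G$ be a closed subgroup of $U(\ell^2)$ which is not locally compact. Then $G$ has continuum many minimal actions on $R$, no two of which are outer conjugate. Moreover, for any action $\alpha$ of $G$ on a von Neumann algebra with separable predual, the actions $\alpha\otimes\gamma$, where $\gamma$ runs over the actions of $G$ on $R$, fall into continuum many outer conjugacy classes.
\end{maintheo}

The assumption that $G$ is a closed subgroup of $U(\ell^2)$ holds for every Polish group which embeds topologically into the automorphism group of a von Neumann algebra with separable predual. The second statement shows that uniqueness cannot be restored by asking for more outerness, as long as the extra condition passes from $\alpha$ to $\alpha\otimes\gamma$. This applies to the Rohlin property and to faithfulness of the Connes--Takesaki module. Hence the classification of Rohlin actions (Shimada \cite{S1}) and that of flows with faithful modules (Shimada \cite{S2}) have no analogues for these groups.

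Let us compare our theorem with the known non-uniqueness results. Jones \cite{J} showed that a non-amenable countable group has two outer actions on $R$ which are not outer conjugate. Popa \cite{P} obtained a continuum of them for weakly rigid groups, and Brothier--Vaes \cite{BV} obtained uncountably many for all non-amenable countable groups. These results come from non-amenability, whereas our groups may be abelian. We know of no earlier work on the uniqueness problem for groups which are not locally compact, and we have not found the problem stated in print.

The difficult point is to find an invariant. There is no Haar measure, and so there is no crossed product. Countable subgroups are of no help either. If $G$ is abelian, for example, then any two minimal actions become cocycle conjugate on each countable subgroup, by Ocneanu's theorem. What we use is that every neighborhood of the identity of $G$ contains a sequence which escapes to infinity. In our model actions, the orbit of a suitable element along such a sequence has a large component which asymptotically implements an endomorphism scaling the trace by $\lambda$. Since the sequence stays near the identity, this component survives perturbation by unitaries. We show that components belonging to different $\lambda$ are orthogonal. Hence, by separability, one action has room for only countably many $\lambda$.

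Our models are Bogoliubov actions restricted to the centralizer of a Powers state. Actions of this kind, in particular the Bernoulli shifts of Connes--St\o rmer \cite{CS}, were used by Popa \cite{P} for rigid groups. The rank of a sequence (Definition \ref{rank}) is adapted from the rank of an approximately inner endomorphism, due to Masuda--Tomatsu \cite{MT2}. Counting by separability goes back to Connes \cite{C2}.

Finally, we note that our result concerns only the necessity of local compactness. It says nothing about the conjecture of Houdayer--Marrakchi itself.

\section{Preliminaries}
All von Neumann algebras except ultrapowers are non-zero and have separable preduals. Unitary groups carry the strong topology and automorphism groups carry the $u$-topology. We fix a free ultrafilter $\omega$ on $\mathbf N$, and $\lim$ always means the limit along $\omega$.

\subsection{Actions of Polish groups}
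An action of a Polish group $G$ on $M$ is a continuous homomorphism $\alpha:G\to\Aut(M)$. It is minimal if it is injective and $(M^\alpha)'\cap M=\mathbf C$.

Let $\alpha$ and $\beta$ be actions of $G$ on $M'$ and $M$, respectively. We write $\beta\sim\alpha$ if there are an isomorphism $\Psi:M'\to M$ and a topological group automorphism $\kappa$ of $G$ such that
\[ \beta_g\in\mathrm{Int}(M)\circ\Psi\circ\alpha_{\kappa(g)}\circ\Psi^{-1}\qquad(g\in G). \]
This is an equivalence relation. The case $\kappa=\id$ is outer conjugacy, which is weaker than cocycle conjugacy. No regularity is required of the implementing unitaries, but some regularity is automatic.

\begin{lemm}\label{open}
Let $\alpha,\beta$ be actions of $G$ on $M$ such that $\beta_g\alpha_g^{-1}$ is inner for each $g$. Then for any neighborhood $\mathcal N$ of $1$ in $U(M)$, the set of $g\in G$ with $\beta_g=\Ad v\circ\alpha_g$ for some $v\in\mathcal N$ is a neighborhood of the identity.
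\end{lemm}
\begin{proof}
The pairs $(v,g)$ with $\beta_g=\Ad v\circ\alpha_g$ form a closed subgroup of the Polish group $U(M)\rtimes_\alpha G$. Its projection to $G$ is a continuous surjective homomorphism of Polish groups. Such a homomorphism is open (Theorem 1.2.6 of Becker--Kechris \cite{BK}).
\end{proof}

\subsection{Standard forms}
We refer to Haagerup \cite{H} for the following facts. Let $L^2(M)$ be the standard Hilbert space of $M$, with conjugation $J$ and right action $\zeta a=Ja^*J\zeta$. For a projection $q\in M$, the space $qL^2(M)q$ is the standard Hilbert space of $qMq$. Hence any isomorphism $\rho:M\to qMq$ has a canonical unitary implementation
\[ V_\rho:L^2(M)\to qL^2(M)q, \]
which commutes with $J$. We have $V_{\rho'\circ\rho}=V_{\rho'}V_\rho$, $V_{\rho\otimes\rho'}=V_\rho\otimes V_{\rho'}$ and $V_{\Ad v}\zeta=v\zeta v^*$ for unitaries $v$. For an action $\alpha$, the map $g\mapsto V_{\alpha_g}$ is a continuous unitary representation. If $M$ is a $\mathrm{II}_1$ factor with trace $\tau$, we regard $M$ as a subspace of $L^2(M)$. In this case $V_\rho z=\tau(q)^{-1/2}\rho(z)$ for $z\in M$.

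We denote by $L^2(M)^\omega$ the Hilbert space ultrapower of $L^2(M)$. If $M$ is a $\mathrm{II}_1$ factor, it contains $L^2(M^\omega)$, where $M^\omega$ is the tracial ultrapower. The trace-preserving expectation $E_M:M^\omega\to M$ is given by weak limits.

\subsection{Powers factors}\label{powers}
Fix $0<\lambda<1$ and set $c:=\lambda/(1+\lambda)$. Let $K$ be a separable infinite dimensional Hilbert space. The CAR algebra of $K$ is generated by elements $a(f)$, linear in $f\in K$, such that
\[ a(f)a(f')+a(f')a(f)=0,\qquad a(f)a(f')^*+a(f')^*a(f)=\langle f,f'\rangle1. \]
We have $\|a(f)\|=\|f\|$. Let $\psi$ be the gauge invariant quasi-free state with $\psi(a(f')^*a(f))=c\langle f,f'\rangle$, and let $A$ be the weak closure in its GNS representation (See Powers--St\o rmer \cite{PS}). Each unitary $w$ on $K$ gives a $\psi$-preserving Bogoliubov automorphism $a(f)\mapsto a(wf)$ of $A$. Let $\Theta$ be the one given by $w=-1$. The degree of a monomial $m$ in the generators is the number of factors $a(f)$ minus the number of factors $a(f)^*$. If $m$ has degree $k$, then $\psi(mb)=\lambda^{-k}\psi(bm)$ for $b\in A$.

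The pair $(A,\psi)$ is isomorphic to the Powers factor with its product state,
\[ (Q,\varphi):=\bigotimes_{\mathbf N}\bigl(M_2(\mathbf C),\mathrm{Tr}(\mathrm{diag}(c,1-c)\,\cdot\,)\bigr). \]
The centralizer $Q_\varphi$ is isomorphic to $R$ (See Connes--St\o rmer \cite{CS}). We say that $w\in Q$ has degree $k$ if $\varphi(wb)=\lambda^k\varphi(bw)$ for all $b\in Q$. There is an isometry $s\in Q$ of degree one. Indeed, some matrix unit has degree one. Take a maximal family of non-zero partial isometries of degree one with mutually orthogonal initial projections and mutually orthogonal final projections. The final projections have total mass at most $\lambda<1$. Since $Q_\varphi$ is a $\mathrm{II}_1$ factor, maximality forces the initial projections to add up to $1$, and we take $s$ to be the sum of the family.

\section{Main Results}
We will prove the following more precise form of the main theorem.

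\begin{theo}\label{main}
Let $G$ be a closed subgroup of $U(\ell^2)$ which is not locally compact. Then there exist actions $\gamma^\lambda$ and minimal actions $\delta^\lambda$ of $G$ on $R$, $0<\lambda<1$, with the following properties.

\textup{(1)} For any action $\beta$ of $G$ on a von Neumann algebra, there are only countably many $\lambda$ such that $\beta\sim\alpha\otimes\gamma^\lambda$ for some action $\alpha$.

\textup{(2)} For any action $\beta$ of $G$ on a $\mathrm{II}_1$ factor, there are only countably many $\lambda$ such that $\beta\sim\alpha\otimes\delta^\lambda$ for some action $\alpha$.

\textup{(3)} If $\gamma^\lambda\sim\gamma^\mu$, then $\lambda=\mu$.
\end{theo}

For a fixed $\alpha$, the map sending $\lambda$ to the class of $\alpha\otimes\gamma^\lambda$ is countable-to-one by (1). Similarly, the map sending $\lambda$ to the class of $\delta^\lambda$ is countable-to-one by (2). This gives the statement in the introduction. In particular, absorbing actions exist only for locally compact groups.

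\begin{cor}
Let $G$ be a closed subgroup of $U(\ell^2)$. If $G$ has an action $\alpha$ which is outer conjugate to $\alpha\otimes\gamma$ for every action $\gamma$ of $G$ on $R$, then $G$ is locally compact.
\end{cor}

For two classes of groups, the theorem and the known classification results together determine exactly when uniqueness holds.

\begin{cor}
Let $G$ be an abelian closed subgroup of $U(\ell^2)$, or an amenable closed subgroup of $S_\infty$. Then any two minimal actions of $G$ on $R$ are cocycle conjugate if and only if $G$ is locally compact. Otherwise, they form continuum many cocycle conjugacy classes.
\end{cor}
\begin{proof}
If $G$ is not locally compact, apply Theorem \ref{main}. Assume that $G$ is locally compact. If it is abelian, then it has a unique faithful action on $R$ with trivial bicentralizer, and minimal actions are of this kind (Corollary G of Houdayer--Marrakchi \cite{HM}). If $G\subset S_\infty$, then it has a compact open subgroup. For such an amenable group, minimal actions are strictly outer, and strictly outer actions on $R$ are mutually cocycle conjugate (Subsection 1.2 and Theorem B of Nishihara \cite{N}).
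\end{proof}

Applications to the Connes--Takesaki module and to the Rohlin property are given in Section \ref{remarks}.

\section{The Proof of Main Results}
Our strategy is to attach a separable Hilbert space $\mathcal S(\beta)\subset L^2(M)^\omega$ to each action $\beta$ on $M$. We will see that each $\lambda$ as in Theorem \ref{main} (1) or (2) gives a vector which is not orthogonal to $\mathcal S(\beta)$, and that these vectors are mutually orthogonal.

We begin with the only step which uses the failure of local compactness. Let $\{U_m\}_{m\in\mathbf N}$ be a base of symmetric neighborhoods of the identity of $G$. Suppose that $U_m$ were covered by finitely many left translates of each neighborhood of the identity. Then $U_m\xi$ would be precompact for every $\xi\in\ell^2$. Since $U_m=U_m^{-1}$, the set $U_m$ would be relatively compact in $U(\ell^2)$, and hence in $G$. This is impossible. Thus there are a symmetric neighborhood $W_m$ of the identity and a sequence $(g_{m,n})_n$ in $U_m$ such that
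\begin{equation}\label{sep}
g_{m,k}^{-1}g_{m,n}\notin W_m\qquad(k\neq n).
\end{equation}
We fix these sequences once and for all. For an action $\beta$ on $M$, set
\[ \mathcal S(\beta):=\overline{\mathrm{span}}\,\{(V_{\beta_{g_{m,n}}}\zeta)_n\mid m\in\mathbf N,\ \zeta\in L^2(M)\}\subset L^2(M)^\omega. \]
For each $m$, the map $\zeta\mapsto(V_{\beta_{g_{m,n}}}\zeta)_n$ is isometric. Hence $\mathcal S(\beta)$ is separable.

Set $H:=\bigoplus_{k\geq0}(\ell^2)^{\otimes k}$ and $\pi(g):=\bigoplus_{k\geq0}g^{\otimes k}$ for $g\in G$. Let $\Omega$ be a unit vector in the summand $k=0$, which is fixed by $\pi$.

\begin{lemm}\label{escape}
For any $m$ and any topological automorphism $\kappa$ of $G$, there is a unit vector $f\in H$ such that the weak limit $f_0$ of $(\pi(\kappa(g_{m,n}))f)_n$ satisfies $\|f_0\|\leq1/2$.
\end{lemm}
\begin{proof}
Let $T$ be the weak limit of the unitaries $w_n:=\kappa(g_{m,n})$ on $\ell^2$. Assume that $T$ is an isometry. Then $\lim w_n=T$ strongly. The neighborhood $\kappa(W_m)$ contains a set of the form $\{g\in G\mid\|g\xi_i-\xi_i\|<\epsilon,\ i=1,\dots,r\}$. There are infinitely many $n$ with $\|w_n\xi_i-T\xi_i\|<\epsilon/2$ for all $i$. Any two of them satisfy $w_k^{-1}w_n\in\kappa(W_m)$, which contradicts (\ref{sep}).

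Hence $\|T\xi\|<1$ for some unit vector $\xi$. For $f:=\xi^{\otimes k}$, we have $f_0=(T\xi)^{\otimes k}$. It suffices to take $k$ large.
\end{proof}

Next, we construct the actions. We fix $\lambda$ and omit it from the notation. Let $\{\varepsilon_j\}$ be the standard basis of $\ell^2(\mathbf Z)$. We apply Subsection \ref{powers} to $K:=H\otimes\ell^2(\mathbf Z)$, and we identify $H$ with $H\otimes\varepsilon_0$. The pair $(A\otimes Q,\Phi)$, where $\Phi:=\psi\otimes\varphi$, is again the Powers factor with its product state. Hence
\[ P:=(A\otimes Q)_\Phi \]
is isomorphic to $R$, with trace $\tau=\Phi|_P$. The elements $m\otimes w$, where $m$ is a monomial and $w\in Q$ has the same degree as $m$, belong to $P$ and are total in $L^2(P)$.

Let $\gamma_g$ be the restriction to $P$ of the tensor product of the Bogoliubov automorphism of $\pi(g)\otimes1$ with $\id_Q$. This defines an action $\gamma$ of $G$ on $P$. In the same way, the shift $\varepsilon_j\mapsto\varepsilon_{j+1}$ gives an automorphism $\sigma$ of $P$, which commutes with $\gamma$. Set
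\[ D:=P\rtimes_\sigma\mathbf Z, \]
and let $u\in D$ be the unitary implementing $\sigma$. We define an action $\delta$ of $G$ on $D$ by $\delta_g|_P=\gamma_g$ and $\delta_g(u)=u$.

For $f\in K$, set $x(f):=a(f)\otimes s\in P$. Then we have
\begin{equation}\label{x}
\|x(f)\|=\|f\|,\quad\langle x(f),x(f')\rangle=c\langle f,f'\rangle,\quad\gamma_g(x(f))=x((\pi(g)\otimes1)f).
\end{equation}
Set $q:=1\otimes ss^*\in P$ and $\rho:=\Theta\otimes\Ad s$. This is an isomorphism from $A\otimes Q$ onto $q(A\otimes Q)q$ which commutes with the modular group and satisfies $\Phi\circ\rho=\lambda\Phi$. Hence it restricts to an isomorphism $\rho:P\to qPq$, and $\tau(q)=\lambda$. Since $\rho$ commutes with $\sigma$, it extends to an isomorphism $\rho:D\to qDq$ with $\rho(u)=qu$.

\begin{lemm}\label{intertwine}
Let $(h^1_n),\dots,(h^r_n)$ be bounded sequences in $K$ whose weak limits are $0$. Let $m_n:=a(h^1_n)^{\sharp}\cdots a(h^r_n)^{\sharp}$, where each $\sharp$ is either $*$ or nothing, independently of $n$. Assume that $m_n$ has degree $k\geq0$. Then the elements $p_n:=m_n\otimes s^k$ of $P$ satisfy
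\[ \lim\|p_nz-\rho^k(z)p_n\|_2=0\qquad(z\in P). \]
\end{lemm}
\begin{proof}
By the anticommutation relations, $\lim\|a(h^i_n)^\sharp b_1-\Theta(b_1)a(h^i_n)^\sharp\|=0$ for each polynomial $b_1$ in the generators. Note that $r\equiv k$ modulo $2$, and that $s^kb_2=(s^kb_2s^{*k})s^k$ for $b_2\in Q$. Hence $\lim\|p_nb-\rho^k(b)p_n\|=0$ whenever $b$ is a finite sum of elements $b_1\otimes b_2$.

Such elements $b$ approximate $z$ in the norm $\|y\|_\Phi:=\Phi(y^*y)^{1/2}$. We have $\|p_n(z-b)\|_\Phi\leq\|p_n\|\|z-b\|_\Phi$. Since $p_n$ is in the centralizer of $\Phi$, we also have
\[ \|\rho^k(z-b)p_n\|_\Phi\leq\|p_n\|\|\rho^k(z-b)\|_\Phi\leq\|p_n\|\|z-b\|_\Phi. \]
The assertion follows.
\end{proof}

When $k=0$, the sequence $(p_n)$ is central in the factor $P$. Hence its weak limit is the scalar $\lim\tau(p_n)$.

\begin{lemm}\label{minimal}
We have $P'\cap D=\mathbf C$ and $D\cong R$. The action $\delta$ is minimal.
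\end{lemm}
\begin{proof}
Set $e_j:=a(\Omega\otimes\varepsilon_j)a(\Omega\otimes\varepsilon_j)^*\otimes1$. These projections are fixed by $\gamma$, and they satisfy $\sigma(e_j)=e_{j+1}$. For $k\neq0$, we have $\tau((e_{j+k}-e_j)^2)=2c(1-c)$. By Lemma \ref{intertwine}, the sequence $(e_{j+k})_j$ is central in $P$ for each $k$.

Assume that $d=\sum_kd_ku^k\in D$ commutes with all $e_j$. Then $e_jd_k=d_ke_{j+k}$. For $k\neq0$, it follows that
\[ 2c(1-c)\|d_k\|_2^2=\lim_j\|d_k(e_{j+k}-e_j)\|_2^2=\lim_j\|e_jd_k-d_ke_j\|_2^2=0. \]
Thus $d\in P$. In particular, $P'\cap D=\mathbf C$. Hence $D$ is an injective $\mathrm{II}_1$ factor, and $D\cong R$ by Connes \cite{C1}.

The algebra $D^\delta$ contains all $e_j$, the unitary $u$ and $1\otimes Q_\varphi$. Hence any $d\in(D^\delta)'\cap D$ belongs to $P^\sigma$. The shift is mixing on $(A,\psi)$, and so $P^\sigma=1\otimes Q_\varphi$. Since $d$ commutes with this factor, it is a scalar. Finally, $\delta$ is injective by (\ref{x}).
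\end{proof}

The following lemma is the key step. It says that a perturbation by unitaries cannot hide the part of an orbit which escapes to infinity.

\begin{lemm}\label{key}
Let $(N,\nu)$ be either $(P,\gamma)$ or $(D,\delta)$. Let $\beta$ and $\alpha$ be actions on $M$ and $M_0$, respectively, such that $\beta\sim\alpha\otimes\nu$. Identify $M$ with $M_0\otimes N$ by an isomorphism giving this equivalence, and let $\xi_0$ be a unit vector in the positive cone of $L^2(M_0)$. Then there is a bounded sequence $(h_n)$ in $H$ with weak limit $0$ such that
\[ \eta:=(\xi_0\otimes x(h_n))_n\in L^2(M)^\omega \]
is not orthogonal to $\mathcal S(\beta)$.
\end{lemm}
\begin{proof}
Let $\kappa$ be the automorphism of $G$ appearing in the equivalence, and set $\xi:=\xi_0\otimes1$. Then $J\xi=\xi$, and $z\xi=\xi z$ for $z\in N$. Hence, for $v\in U(M)$ and $z\in N$ with $\|z\|\leq1$, we have
\begin{equation}\label{small}
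\|vz\xi v^*-z\xi\|\leq\|z\xi(v^*-1)\|+\|(v-1)\xi z\|\leq2\|(v-1)\xi\|.
\end{equation}
By Lemma \ref{open}, there is $m$ with the following property. For each $g\in U_m$, there is $v_g\in U(M)$ such that $\beta_g=\Ad v_g\circ(\alpha\otimes\nu)_{\kappa(g)}$ and
\[ \|V_{\alpha_{\kappa(g)}}\xi_0-\xi_0\|+2\|(v_g-1)\xi\|\leq c/4. \]

For this $m$ and $\kappa$, take $f$ and $f_0$ as in Lemma \ref{escape}. Set
\[ g_n:=g_{m,n},\quad f_n:=\pi(\kappa(g_n))f,\quad h_n:=f_n-f_0,\quad\zeta:=\xi_0\otimes x(f). \]
The weak limit of $(h_n)$ is $0$, and $\|h_n\|\leq2$. By (\ref{x}), we have
\[ V_{\beta_{g_n}}\zeta=v_{g_n}\bigl(V_{\alpha_{\kappa(g_n)}}\xi_0\otimes x(f_n)\bigr)v_{g_n}^*. \]
Since $\|x(f_n)\|=1$, inequality (\ref{small}) gives $\|V_{\beta_{g_n}}\zeta-\xi_0\otimes x(f_n)\|\leq c/4$. On the other hand,
\[ \lim\langle\xi_0\otimes x(f_n),\xi_0\otimes x(h_n)\rangle=c\lim\langle f_n,h_n\rangle=c(1-\|f_0\|^2)\geq3c/4. \]
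As $\|\xi_0\otimes x(h_n)\|\leq2$, we obtain $|\lim\langle V_{\beta_{g_n}}\zeta,\xi_0\otimes x(h_n)\rangle|\geq c/4$.
\end{proof}

It remains to show that the vectors $\eta$ belonging to different $\lambda$ are orthogonal. The tensor decompositions of $M$ from which they come are unrelated. Hence we need to recover $\lambda$ from $M$ and the sequence alone.

\begin{defi}\label{rank}
Let $M$ be a von Neumann algebra and let $\lambda>0$. A bounded sequence $(y_n)$ in $M$ is said to have rank $\lambda$ if there is an isomorphism $\rho$ from $M$ onto a corner $qMq$ such that
\[ \lim\|y_n\zeta-\lambda^{1/2}(V_\rho\zeta)y_n\|=0\qquad(\zeta\in L^2(M)). \]
\end{defi}

The constant sequence $1$ has rank $1$. If $(y_n)$ and $(y_n')$ have ranks $\lambda$ and $\lambda'$, then $(y'_ny_n)$ has rank $\lambda\lambda'$, with the isomorphism $\rho'\circ\rho$. If $p_n$ is as in Lemma \ref{intertwine} and $M_0$ is any von Neumann algebra, then $(1\otimes p_n)$ has rank $\lambda^k$ in $M_0\otimes P$. Indeed, for the isomorphism $\id\otimes\rho^k$ and a vector $\zeta=\zeta_0\otimes z$ with $z\in P$, the condition is just the conclusion of that lemma. These vectors are total and $(p_n)$ is bounded.

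\begin{lemm}\label{orth}
Let $(y_n)$ and $(y'_n)$ be sequences in $M$ of ranks $\lambda\neq\lambda'$. Then
\[ \lim\langle ay_n\zeta,y_n'\zeta'\rangle=0\qquad(a\in M,\ \zeta,\zeta'\in L^2(M)). \]
\end{lemm}
\begin{proof}
Let $V,q$ and $V',q'$ be the unitaries and the projections appearing in Definition \ref{rank}. Let $b_0$ be the weak limit of $y_ny_n'^*$, and set $b:=qb_0q'$. We apply $J$ to the condition for $(y_n')$ and $J\zeta$, and obtain
\[ \lim\|\zeta y_n'^*-\lambda'^{1/2}y_n'^*V'\zeta\|=0. \]
Thus we can compute the weak limit of $y_n\zeta y_n'^*$ in two ways. This gives $\lambda'^{1/2}b_0V'\zeta=\lambda^{1/2}(V\zeta)b_0$. Multiplying by $q$ from the left and by $q'$ from the right, we have
\[ \lambda'^{1/2}\,bV'\zeta=\lambda^{1/2}(V\zeta)b\qquad(\zeta\in L^2(M)). \]

We take the supremum of the norms of both sides over the unit vectors $\zeta$. The operator $V'$ maps onto $q'L^2(M)q'$, on which $q'Mq'$ acts faithfully. Since $b^*b\in q'Mq'$, the left side gives $\lambda'^{1/2}\|b\|$. In the same way, the right side gives $\lambda^{1/2}\|b\|$. Hence $b=0$. Therefore
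\[ \lim\langle ay_n\zeta,y_n'\zeta'\rangle=(\lambda\lambda')^{1/2}\lim\langle a(V\zeta)y_ny_n'^*,V'\zeta'\rangle=(\lambda\lambda')^{1/2}\langle a(V\zeta)b,V'\zeta'\rangle=0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
For each $\lambda$ as in the statement, choose a vector $\eta_\lambda$ by Lemma \ref{key}. It has the form $(y_n\xi)_n$, where $y_n=1\otimes x(h_n)$ has rank $\lambda$ in $M$. By Lemma \ref{orth}, the vectors $\eta_\lambda$ are mutually orthogonal. By Bessel's inequality, each vector of a countable dense subset of $\mathcal S(\beta)$ is orthogonal to all but countably many $\eta_\lambda$. However, no $\eta_\lambda$ is orthogonal to $\mathcal S(\beta)$. Hence there are only countably many $\lambda$.
\end{proof}

Next, we consider the minimal actions. Here $(x(h_n))$ implements $\rho$ only on the subfactor $P$ of $D$. We make up for this by a Fourier transform and the irreducibility of $P$.

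\begin{lemm}\label{orth2}
Let $M$ be a $\mathrm{II}_1$ factor with two decompositions $M=M_0\otimes D=M_0'\otimes D'$, where $D$ and $D'$ are constructed from $\lambda$ and $\lambda'$, respectively. Let $(h_n)$ and $(h_n')$ be bounded sequences in $H$ with weak limit $0$. If $\lambda\neq\lambda'$, then the elements $y:=(1\otimes x(h_n))_n$ and $y':=(1\otimes x'(h_n'))_n$ of $M^\omega$ are orthogonal.
\end{lemm}
\begin{proof}
Set $B:=M_0\otimes P$, which satisfies $B'\cap M=\mathbf C$ by Lemma \ref{minimal}. We write $q$, $u$ and $\rho$ for $1\otimes q$, $1\otimes u$ and $\id\otimes\rho$. Let $B_1:=M_0'\otimes P'$, $q'$ and $\rho'$ be the corresponding objects for the second decomposition. (Here $P'$ denotes the algebra $P$ constructed from $\lambda'$.) Set
\[ y_k:=u^kyu^{-k}=(1\otimes x(h_n\otimes\varepsilon_k))_n\qquad(k\in\mathbf Z). \]
Then $qy_k=y_k$. By Lemma \ref{intertwine}, we have
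\begin{equation}\label{rel}
y_kbu^j=\rho(bu^j)y_{k-j}\qquad(b\in B,\ j\in\mathbf Z).
\end{equation}
Note that $x(h)x(h')^*=(a(h)a(h')^*\otimes1)q$. By the remark after Lemma \ref{intertwine}, $E_M(y_ky_l^*)$ is equal to $rq$ if $k=l$ and to $0$ otherwise, where $r:=(1-c)\lim\|h_n\|^2$.

Let $\mathcal K$ be the closure of $\sum_kMy_k$ in $L^2(M^\omega)$. By (\ref{rel}), this is an $M$-$M$ bimodule. By the formula for $E_M(y_ky_l^*)$, we can define an isometry
\[ T:\mathcal K\to L^2(\mathbf T;L^2(M)q),\qquad T(ay_k)(z):=r^{1/2}z^kaq. \]
For $z\in\mathbf T$, let $\hat\sigma_z$ be the automorphism of $M$ given by $bu^j\mapsto z^{-j}bu^j$. Then $\rho_z:=\rho\circ\hat\sigma_z$ is an isomorphism from $M$ onto $qMq$. By (\ref{rel}) and normality, we have
\[ T(a\eta b)(z)=a\,T(\eta)(z)\,\rho_z(b)\qquad(a,b\in M,\ \eta\in\mathcal K). \]

Assume that $y'$ is not orthogonal to $y$. Then the orthogonal projection $\eta$ of $y'$ to $\mathcal K$ is not zero. This projection is a bimodule map. Hence $q'\eta=\eta$, and $\eta b=\rho'(b)\eta$ for $b\in B_1$. By using a countable dense $*$-subalgebra of $B_1$, we find $z\in\mathbf T$ such that $F:=T(\eta)(z)$ is a non-zero element of $q'L^2(M)q$ and
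\[ F\rho_z(b)=\rho'(b)F\qquad(b\in B_1). \]
Thus $F^*F$ commutes with $\rho_z(B_1)$, and $FF^*$ commutes with $\rho'(B_1)$. These subfactors are irreducible in $qMq$ and $q'Mq'$, respectively, because $B_1$ is irreducible in $M$. Hence the right support of $F$ is $q$ and its left support is $q'$. It follows that $\lambda=\tau(q)=\tau(q')=\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)}]
If $\beta\sim\alpha\otimes\delta^\lambda$, then $\alpha$ acts on a finite factor $M_0$. We apply Lemma \ref{key} with $\xi_0=1$. By Lemma \ref{orth2}, the resulting vectors $\eta_\lambda$ are mutually orthogonal. We conclude from the separability of $\mathcal S(\beta)$, as in the proof of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(3)}]
Let $P$, $s$ and $\gamma$ be constructed from $\mu$, and assume that $\gamma\sim\gamma^\lambda$. By Lemma \ref{key} with $M_0=\mathbf C$, there are a sequence $(y_n)$ of rank $\lambda$ in $P$, a sequence $g_n=g_{m,n}$ and an element $z\in P$ such that
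\begin{equation}\label{nonzero}
\lim\langle\gamma_{g_n}(z),y_n\rangle\neq0.
\end{equation}
We may assume that $z=m_*\otimes w$, where $m_*$ is a monomial and $w\in Q$ has the same degree.

For each vector $f\in K$ occurring in $m_*$, write $(\pi(g_n)\otimes1)f$ as the sum of its weak limit and a sequence with weak limit $0$. We expand $\gamma_{g_n}(z)$ accordingly and use the anticommutation relations. Up to a sequence whose norm has limit $0$, we obtain a finite sum of terms $\pm m_0m_n\otimes w$. Here $m_0$ is a fixed monomial, and $m_n$ is a possibly empty monomial in the sequences with weak limit $0$. Let $k$ be the degree of $m_n$ in such a term.

If $k\geq0$, then $m_0m_n\otimes w=bp_n$, where $b:=m_0\otimes ws^{*k}\in P$ and $p_n:=m_n\otimes s^k$. The sequence $(p_n)$ has rank $\mu^k$. By Lemma \ref{orth}, we have $\lim\langle bp_n,y_n\rangle=0$ unless $\lambda=\mu^k$.

If $k=-l<0$, then the term is asymptotically equal to $\pm p_n^*b$, where $b:=m_0\otimes s^lw\in P$ and $p_n:=m_n^*\otimes s^l$. The sequence $(p_ny_n)$ has rank $\mu^l\lambda\neq1$. By comparing it with the constant sequence $1$ in Lemma \ref{orth}, we obtain $\lim\langle p_n^*b,y_n\rangle=\lim\langle b,p_ny_n\rangle=0$.

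Hence (\ref{nonzero}) implies that $\lambda=\mu^k$ for some $k\geq1$, and so $\lambda\leq\mu$. By symmetry, $\lambda=\mu$.
\end{proof}

\section{Remarks and Examples}\label{remarks}
We now apply Theorem \ref{main} to two outerness conditions which are known to give classification in the locally compact setting.

\subsection{On the Connes--Takesaki Module}
Let $M$ be an AFD factor of type $\mathrm{III}$ with flow of weights $(C,\theta)$, and let $\Aut_\theta(C)$ be the group of automorphisms of $C$ commuting with $\theta$. By Sutherland--Takesaki \cite{ST}, the Connes--Takesaki module $\mathrm{mod}:\Aut(M)\to\Aut_\theta(C)$ has a right inverse $S$ which is a continuous homomorphism. Shimada \cite{S2} showed that two flows on $M$ with the same faithful module are cocycle conjugate. For groups which are not locally compact, the situation is the opposite.

\begin{theo}\label{module}
Let $G$ be a closed subgroup of $\Aut_\theta(C)$ which is not locally compact. Then there are continuum many actions $\beta$ of $G$ on $M$ with $\mathrm{mod}(\beta_g)=g$ for all $g\in G$, no two of which are outer conjugate.
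\end{theo}
\begin{proof}
The group $G$ is a closed subgroup of the unitary group of $L^2(C)$. The continuous core of $M\otimes R$ is the tensor product of the core of $M$ with $R$. Hence $M\otimes R$ has flow of weights $(C,\theta)$, and $\mathrm{mod}(S(g)\otimes\gamma^\lambda_g)=g$. Since $M$ is AFD of type $\mathrm{III}$, there is an isomorphism $\Psi:M\otimes R\to M$. By composing it with an automorphism in the range of $S$, we may assume that $\Psi$ induces the identity on $C$. Now apply Theorem \ref{main} (1) to the actions $g\mapsto\Psi\circ(S(g)\otimes\gamma_g^\lambda)\circ\Psi^{-1}$.
\end{proof}

In particular, if $\Aut_\theta(C)$ is not locally compact, then the right inverse $S$ is not unique even up to outer conjugacy.

\begin{exam}
Let $\theta$ be a weakly mixing probability measure preserving flow on a non-atomic space which is rigid, that is, $\theta_{t_n}\to\id$ for some sequence $t_n\to\infty$. Let $M$ be the AFD factor of type $\mathrm{III}_0$ with this flow of weights, and let $G$ be the closure of $\{\theta_t\}$ in $\Aut_\theta(C)$. If $G$ were locally compact, then by Weil's lemma, either $t\mapsto\theta_t$ would be a topological isomorphism onto $G$ or $G$ would be compact. Rigidity excludes the first case and weak mixing excludes the second. Hence Theorem \ref{module} gives continuum many actions of the abelian group $G$ which are mutually not outer conjugate. On the other hand, their restrictions to the dense subgroup $\{\theta_t\}$ are flows with the same faithful module. By Shimada's theorem, all these restrictions are cocycle conjugate.
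\end{exam}

\subsection{On the Rohlin Property}
Let $G$ be an abelian Polish group. We say that an action $\alpha$ of $G$ on $R$ has the Rohlin property if, for each continuous character $p$ of $G$, there is a central sequence $(w_n)$ of unitaries such that the maps $g\mapsto\alpha_g(w_n)\in L^2(R)$ are equicontinuous and $\lim\|\alpha_g(w_n)-p(g)w_n\|_2=0$ for all $g$. For locally compact groups, any two such actions are cocycle conjugate (Theorem 2 of Shimada \cite{S1}).

\begin{prop}
An abelian closed subgroup $G$ of $U(\ell^2)$ which is not locally compact has continuum many minimal actions on $R$ with the Rohlin property, no two of which are outer conjugate.
\end{prop}
\begin{proof}
Let $\Lambda_m$ be the set of characters $p$ with $\mathrm{Re}\,p\geq0$ on $U_m$. Each $\Lambda_m$ is equicontinuous, and hence separable and metrizable for pointwise convergence. Every continuous character belongs to some $\Lambda_m$. Choose a sequence $(p_j)$ of continuous characters which runs through a dense subset of each $\Lambda_m$, with each term repeated infinitely often.

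Let $\chi$ be the dual action of $\mathbf T$ on $R\rtimes\mathbf Z\cong R$ for an outer action of $\mathbf Z$. Its fixed point algebra is irreducible, and there is a unitary $w$ with $\chi_z(w)=zw$. Set $\alpha_g:=\bigotimes_j\chi_{p_j(g)}$. The fixed point algebra of $\alpha$ is also irreducible. For $p\in\Lambda_m$, choose $j(n)\to\infty$ such that $p_{j(n)}\in\Lambda_m$ and $p_{j(n)}\to p$ pointwise. The copies of $w$ in the $j(n)$-th tensor factors show that $\alpha$ has the Rohlin property. Hence each $\alpha\otimes\delta^\lambda$ is minimal and has the Rohlin property. The assertion follows from Theorem \ref{main} (2).
\end{proof}

\subsection{On the Assumption}
Some assumption on the unitary representations of $G$ is needed in Theorem \ref{main}. For example, the group of increasing homeomorphisms of $[0,1]$ has no non-trivial continuous unitary representation (Megrelishvili \cite{Me}), so that all of its actions are trivial. If a Polish group is not isomorphic to a closed subgroup of $U(\ell^2)$, then none of its actions is a topological embedding, because $\alpha\mapsto V_\alpha$ embeds $\Aut(M)$ into $U(L^2(M))$. We have not treated these groups.

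\end{document}
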